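\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\pot}{\epsilon_{\mathrm{pot}}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{A Short Proof of Threshold Saturation from a Bounded Region\\in Multidimensional Spatially Coupled Codes over the BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kasai recently showed that shortening one hypercube of bounded size makes a multidimensional spatially coupled code decode on an arbitrarily large torus over the binary erasure channel (BEC). Regular LDPC codes then reach their potential threshold, and MacKay--Neal (MN) codes with any degrees $\ell>r\geq2$, $g\geq2$ reach capacity. We give a short, self-contained proof of both theorems. We replace the limit of density evolution by its maxima over growing neighborhoods and follow the potential of the shortened set along this finite sequence. One telescoping sum shows that decoding succeeds when the coupling is wide and the shortened set has a small surface-to-volume ratio. No continuum limit, moving front, covering of directions, or curvature estimate is needed. The sufficient width is independent of the dimension, and for regular codes all constants are given in closed form. We also reduce the MN fixed-point inequality to Bernoulli's inequality and the arithmetic--geometric mean inequality.
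\end{abstract}

\section{Introduction}\label{sec:intro}
In a spatially coupled LDPC code, known bits at the ends of a chain let iterative decoding succeed beyond the threshold of the uncoupled code~\cite{KRU2011}. On the BEC, the improved threshold is determined by a potential function of the uncoupled recursion~\cite{Vector2012,Maxwell2014}. Ohashi, Kasai, and Takeuchi~\cite{MD2013} replaced the chain by a $d$-dimensional torus and proposed shortening only a small hypercube. Kasai~\cite{Kasai2026} proved that the hypercube can be kept fixed while the torus grows.

His proof follows the decoded region as it expands. It treats a flat front in a continuum model, makes the result uniform in direction, returns to the lattice, and compares a large sphere with its tangent planes. We look only at the profile at which decoding stops, and show by a finite summation on the torus that it is zero. No lemma of~\cite{Kasai2026} and no one-dimensional saturation theorem is assumed.

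\subsection{Main results}\label{sec:main}
Positions lie in the torus $(\Z/L\Z)^d$, and coupling offsets are uniform on $K_w=\{-w,\ldots,w\}^d$. Given constants $w_0$ and $R_0$, we consider all integers $w,s,L$ with
\begin{equation}\label{eq:geometry}
 w\geq w_0,\qquad s=2\lceil wR_0\rceil+1,\qquad L>s+2w,
\end{equation}
and shorten every variable in a hypercube of side $s$. The following are Theorems~1.1 and~1.2 of~\cite{Kasai2026}, with values supplied for the constants.

\begin{theorem}[Regular LDPC codes]\label{thm:main}
Let $d\geq1$, $d_c>d_v\geq3$, and $0\leq\eps<\pot$, where $\pot$ is the potential threshold of Definition~\ref{def:pot}. Set
\begin{equation}\label{eq:regconstants}
 \Delta=\frac{\pot-\eps}{d_v(d_c-1)^3},\qquad
 w_0=\Bigl\lceil\frac{d_v-1}{\Delta}\Bigr\rceil,\qquad R_0=\frac d\Delta.
\end{equation}
Under~\eqref{eq:geometry}, the message and posterior erasure probabilities in density evolution for the coupled $(d_v,d_c)$ ensemble on the BEC$(\eps)$ tend to zero uniformly over the torus.
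\end{theorem}

\begin{theorem}[MN codes]\label{thm:mnmain}
Let $d\geq1$, $\ell>r\geq2$, $g\geq2$, and $0\leq\eps<1-r/\ell$. There is a number $\Delta>0$, depending only on $\ell,r,g,\eps$, for which the following holds with
\begin{equation}\label{eq:mnconstants}
 w_0=\Bigl\lceil\frac{(r+g)(\max\{\ell,g\}-1)}{\Delta}\Bigr\rceil,\qquad
 R_0=\frac{d(r+g)}{\Delta}.
\end{equation}
Under~\eqref{eq:geometry}, density evolution for the coupled $(\ell,r,g)$ MN ensemble on the BEC$(\eps)$ tends to zero uniformly over the torus. Moreover, some sequence of codes from these ensembles has transmitted rate tending to $r/\ell$ and, for each fixed $\eps<1-r/\ell$, average transmitted-bit erasure probability tending to zero under the sum-product algorithm (SPA).
\end{theorem}

\subsection{An outline of the proof}\label{sec:outline}
There are four steps, listed in Table~\ref{tab:roadmap}. Steps 2 and 3 make up the whole spatial argument and are common to the two code families.

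\medskip\noindent\textbf{1. A gap at the nonzero fixed points.}
The potential $U$ of the uncoupled recursion $T$ is at least some $\Delta>0$ at every nonzero fixed point. The same bound then holds at every nonzero $c$ with $c\leq T(c)$.

\medskip\noindent\textbf{2. Dilation of the final profile.}
Density evolution decreases to a profile $u$ that vanishes on the shortened set $S$. Let $u_n$ be the maximum of $u$ over neighborhoods of radius $n$. These profiles increase from $u$ to the constant $c=\max u$. Each exceeds the unshortened update of its predecessor by at most $O(1/w)$.

\medskip\noindent\textbf{3. The potential of the shortened set.}
Along this sequence, the average potential on $S$ ends at $U(c)$. It can become positive only through the $O(1/w)$ excess and through edges that leave $S$. For a hypercube this gives $U(c)\leq O(1/w+dw/s)$. Since $c\leq T(c)$, Step 1 forces $c=0$.

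\medskip\noindent\textbf{4. The rate of MN codes.}
On a finite graph where SPA leaves few variables unrecovered, one dimension count bounds the transmitted rate from both sides.

\begin{table}[ht]
\centering\small
\caption{The four steps and the parts of~\cite{Kasai2026} that they replace.}\label{tab:roadmap}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.23\linewidth}>{\raggedright\arraybackslash}p{.24\linewidth}>{\raggedright\arraybackslash}p{.46\linewidth}@{}}
\toprule
Step & Location & Counterpart in~\cite{Kasai2026}\\\midrule
1. Fixed-point gap & Lemma~\ref{lem:descent}; Sections~\ref{sec:regular}, \ref{sec:mnpotential}--\ref{sec:mncompletion} & Contracting rectangles; a polynomial inequality at $r=g=2$ and two comparisons of degrees\\
2--3. Dilation and potential sum & Section~\ref{sec:core} & Endpoint identity, cap removal, perturbation estimate, cover of the sphere, common time, ball expansion, translation to the torus\\
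4. MN rate & Section~\ref{sec:mnrate} & Nullity bound, simultaneous selection, entropy converse\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Relation to previous work}\label{sec:related}
Both theorems, apart from the values of the constants, are due to Kasai~\cite{Kasai2026}, and we use his formulation of the ensembles and of the abstract recursion. Our contributions are two proofs.
\begin{enumerate}
\item Proposition~\ref{prop:seed} (surface-to-volume inequality) replaces Sections~3 and~4 of~\cite{Kasai2026}. It applies to a shortened set of any shape. It also gives explicit constants, whereas the sufficient width in~\cite{Kasai2026} is exponential in an advancement time that is shown only to be finite.
\item Lemma~\ref{lem:mnpositive} (MN fixed-point positivity) proves \cite[Lemma~6.3]{Kasai2026} directly for all degrees.
\end{enumerate}

The closest earlier method is that of Yedla, Jian, Nguyen, and Pfister~\cite{Vector2012,Maxwell2014}. The potential and Lemma~\ref{lem:descent} (descent of the potential) come from their work. So does the idea of moving a fixed profile by one position at a cost $O(1/w)$, which they apply to a monotone profile on a chain. Kasai's recent treatment of MN codes on general symmetric channels also uses this shift on a chain~\cite{KasaiBMS}. Kudekar, Richardson, and Urbanke~\cite{Waves2015} integrate along one-dimensional fixed profiles. Our local potential~\eqref{eq:H} is the lattice version of the one in \cite[Lemma~3.1]{Kasai2026}, and symmetry of the average produces the cancellation there as it does here. Multidimensional coupling in a continuum approximation is studied in~\cite{Potential2013}.

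Maximizing a subsolution over balls is a familiar device in partial differential equations; see, for example, Caffarelli~\cite{Caffarelli1987}. The balance of surface against volume is the classical picture of nucleation, recalled in \cite[Remark~4.4]{Kasai2026}. The new step is to telescope the potential over the \emph{radius} of the balls, and to sum it over the shortened set only.

Coupled MN codes were introduced in~\cite{MN2011}, and their fixed-point potentials were analyzed for $r=g=2$ and $r=g=3$ in~\cite{MN2013,MN2014}. Section~\ref{sec:mnrate} condenses the rate argument of \cite[Section~6.5]{Kasai2026} and uses the computation-tree method of~\cite{RU2001}.

\section{Preliminaries and a common decoding criterion}\label{sec:prelim}
This section sets up one recursion for both code families and states the criterion proved in Steps 2 and 3. Inequalities, maxima, and intervals of vectors are taken component by component, and $\one$ is the all-ones vector.

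\begin{definition}[Coupled graph and shortening]\label{def:ensemble}
Every position carries the same numbers of variable and check nodes. Their half-edges, called sockets, have one type for each type of variable. For each position and type, the variable sockets are split uniformly at random into equal groups labeled by $K_w$, and so are the check sockets. Group $k$ of the variable sockets at $i$ is joined by a uniform matching to group $k$ of the check sockets of the same type at $i+k$. All these choices are independent. The node counts are proportional to a parameter $M$, restricted to values that make all counts integral. A shortened variable is set to zero and is not sent. A punctured variable is not sent and is unknown to the decoder.
\end{definition}

\begin{definition}[Uncoupled system and gap]\label{def:system}
Let $b_{\max}\in(0,1]^m$, and let $Q:[0,b_{\max}]\to[0,1]^m$ and $f:[0,1]^m\to[0,b_{\max}]$ be order-preserving $C^1$ maps that vanish at $0$. Assume that $DQ=\nabla G$ and $Df=\nabla F$ for a positive diagonal matrix $D$ and functions with $G(0)=F(0)=0$. Put
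\[
 \ip xy=x^{\mathsf T}Dy,\qquad T=f\circ Q,\qquad
 U(x)=\ip{x}{Q(x)}-G(x)-F(Q(x)).
\]
Let $\tau=\ip\one\one$, and let $\Lambda>0$ be a Lipschitz constant of $f$ for the supremum norm. A real number $\Delta>0$ is a \emph{gap} if $U(x)\geq\Delta$ at every nonzero fixed point $x$ of $T$.
\end{definition}

For $x\leq x'$ and $y\leq y'$, integration of the gradients along line segments gives
\begin{equation}\label{eq:tangent}
 G(x')-G(x)\geq\ip{Q(x)}{x'-x},\qquad F(y')-F(y)\geq\ip{f(y)}{y'-y},
\end{equation}
because $Q$ and $f$ preserve order. In particular, $G\geq0$ and $F\geq0$.

\begin{definition}[Coupled density evolution]\label{def:DE}
A profile is a map $u:(\Z/L\Z)^d\to[0,b_{\max}]$. The spatial average and the unshortened update are
\[
 Au(i)=\frac1{|K_w|}\sum_{k\in K_w}u(i+k)=\sum_jA_{ij}\,u(j),\qquad
 \F u=f\bigl(AQ(Au)\bigr).
\]
For a nonempty shortened set $S$, the profile $\F_Su$ equals $0$ on $S$ and $\F u$ elsewhere. Density evolution is the iteration $u^{(t+1)}=\F_Su^{(t)}$. We also write
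\[
 \pi(i)=\sum_{j\notin S}A_{ij},\qquad \beta(S)=\frac1{|S|}\sum_{i\in S}\pi(i).
\]
\end{definition}

The matrix $(A_{ij})$ is symmetric and stochastic. The update $\F$ preserves order, commutes with translations, and acts as $T$ on constant profiles. The number $\beta(S)$ is the probability that a random offset carries a random point of $S$ out of $S$; it is our surface-to-volume ratio.

\begin{theorem}[Decoding criterion]\label{thm:criterion}
Let $\Delta$ be a gap. If
\begin{equation}\label{eq:criterion}
 \tau\Bigl(\frac{\Lambda}{2w+1}+\beta(S)\Bigr)<\Delta,
\end{equation}
then density evolution tends to zero uniformly from every initial profile. Condition~\eqref{eq:criterion} holds for the hypercubes in~\eqref{eq:geometry} with
\begin{equation}\label{eq:constants}
 w_0=\lceil\tau\Lambda/\Delta\rceil,\qquad R_0=d\tau/\Delta.
\end{equation}
\end{theorem}

\begin{remark}[Existence of a gap]\label{rem:gap}
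Suppose that $U>0$ at every nonzero fixed point and that $0$ is an isolated fixed point. The nonzero fixed points then form a compact set, so a gap exists. The general transfer theorem \cite[Theorem~2.4]{Kasai2026} assumes this positivity, together with $T(\lambda\alpha)\leq\theta\lambda\alpha$ for $0\leq\lambda\leq1$, where $\alpha$ has positive components and $0<\theta<1$. A fixed point in $[0,\alpha]$ is then at most $\theta^n\alpha$ for all $n$, so $0$ is isolated. Theorem~\ref{thm:criterion} therefore contains that theorem as well.
\end{remark}

\section{From a fixed-point gap to local shortening}\label{sec:core}
We bound the potential at the maximum of the final profile from below and from above. Both bounds come from~\eqref{eq:tangent}.

\subsection{The lower bound}
The first lemma appears in~\cite{Vector2012}. We include its proof, which is also the model for Proposition~\ref{prop:seed}.

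\begin{lemma}[Descent of the potential]\label{lem:descent}
If $\Delta$ is a gap and $0\neq c\leq T(c)$, then $U(c)\geq\Delta$.
\end{lemma}
\begin{proof}
Suppose that $x\leq x'=T(x)$, and put $y=Q(x)$ and $y'=Q(x')$. Since $f(y)=x'$, the inequalities~\eqref{eq:tangent} give
\[
 U(x')-U(x)\leq\ip{x'}{y'}-\ip xy-\ip{y}{x'-x}-\ip{x'}{y'-y}=0.
\]
The iterates $T^n(c)$ increase to a fixed point $x_\star\geq c$, which is nonzero. By continuity, $U(c)\geq U(x_\star)\geq\Delta$.
\end{proof}

\subsection{The upper bound}
Steps 2 and 3 of the outline are contained in the next statement.

\begin{proposition}[Surface-to-volume inequality]\label{prop:seed}
Let $u$ be a profile with $u\leq\F u$ everywhere and $u=0$ on $S$. Then $c=\max_iu(i)$ satisfies
\begin{equation}\label{eq:seed}
 U(c)\leq\tau\Bigl(\frac{\Lambda}{2w+1}+\beta(S)\Bigr).
\end{equation}
\end{proposition}

No monotonicity or symmetry of $u$ is required, and the components of $c$ may be attained at different positions. The number of steps in the proof grows with $L$. The bound does not, because the error in each step is proportional to the increment of a bounded increasing sequence.

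\begin{proof}
\emph{Dilation.} Put $\eta=\Lambda/(2w+1)$ and $N=dL$. For $n\geq0$ define
\[
 u_n(i)=\max\{u(i+h):h\in\Z^d,\ \|h\|_1\leq n\},\qquad v_n=Q(Au_n),\qquad z_n=v_{n+1}-v_n.
\]
Then $u=u_0\leq u_1\leq\cdots\leq u_N\equiv c$, and $z_n\geq0$. We claim that
\begin{equation}\label{eq:step}
 u_{n+1}\leq f(Av_n)+\eta\one.
\end{equation}
Each translate $u'=u(\cdot+h)$ with $\|h\|_1\leq n$ satisfies $u'\leq\F u'\leq\F u_n$. Taking the maximum gives $u_n\leq\F u_n=f(Av_n)$. If $j$ is a nearest neighbor of $i$, the averages $Av_n(i)$ and $Av_n(j)$ share all but a fraction $1/(2w+1)$ of their terms, and every term lies in $[0,1]^m$. They therefore differ by at most $1/(2w+1)$ in each component, so
\[
 u_n(j)\leq f(Av_n(j))\leq f(Av_n(i))+\eta\one.
\]
This proves~\eqref{eq:step}, since $u_{n+1}(i)$ is the maximum of $u_n$ over $i$ and its nearest neighbors.

\emph{One step of the potential.} At each position put
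\begin{equation}\label{eq:H}
 H_n=\ip{Au_n}{v_n}-G(Au_n)-F(Av_n),
\end{equation}
so that $H_N\equiv U(c)$. By~\eqref{eq:tangent} and~\eqref{eq:step},
\begin{align*}
 G(Au_{n+1})-G(Au_n)&\geq\ip{v_n}{Au_{n+1}-Au_n},\\
 F(Av_{n+1})-F(Av_n)&\geq\ip{u_{n+1}-\eta\one}{Az_n}.
\end{align*}
Substitution gives
\begin{equation}\label{eq:increment}
 H_{n+1}-H_n\leq\ip{Au_{n+1}}{z_n}-\ip{u_{n+1}}{Az_n}+\eta\ip{\one}{Az_n}.
\end{equation}

\emph{Summation over $S$.} Summed over $i\in S$, the first two terms on the right of~\eqref{eq:increment} become
\[
 \sum_{i\in S}\sum_jA_{ij}\bigl[\ip{u_{n+1}(j)}{z_n(i)}-\ip{u_{n+1}(i)}{z_n(j)}\bigr].
\]
The terms with $j\in S$ cancel, because $A_{ij}$ is symmetric and the bracket is antisymmetric. For $j\notin S$, the bracket is at most $\ip\one{z_n(i)}$, because $0\leq u_{n+1}\leq\one$ and $z_n\geq0$. Hence
\begin{equation}\label{eq:summed}
 \sum_{i\in S}\bigl[H_{n+1}(i)-H_n(i)\bigr]
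 \leq\sum_{i\in S}\bigl[\pi(i)\ip\one{z_n(i)}+\eta\ip\one{Az_n(i)}\bigr].
\end{equation}

\emph{Summation over $n$.} Since $u_0$ vanishes on $S$, we have $Au_0(i)\leq\pi(i)\one$. Together with $F,G\geq0$, this gives $H_0(i)\leq\pi(i)\ip\one{v_0(i)}$. Add these bounds for $i\in S$ to the inequalities~\eqref{eq:summed} for $0\leq n<N$. Both sides telescope:
\[
 |S|\,U(c)\leq\sum_{i\in S}\bigl[\pi(i)\ip\one{v_N(i)}+\eta\ip\one{Av_N(i)-Av_0(i)}\bigr]
 \leq\tau\,|S|\,\bigl(\beta(S)+\eta\bigr).\qedhere
\]
\end{proof}

\subsection{Completion of the decoding criterion}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Since $\F_S$ preserves order, it suffices to start from the largest profile, $u^{(0)}\equiv b_{\max}$. The iterates then decrease to a profile $u=\F_Su$, and the convergence is uniform because the torus is finite. This profile vanishes on $S$, and its maximum $c$ satisfies $u\leq\F u\leq T(c)$. Thus $c\leq T(c)$. If $c\neq0$, Lemma~\ref{lem:descent} (descent of the potential) and Proposition~\ref{prop:seed} (surface-to-volume inequality) together contradict~\eqref{eq:criterion}. Hence $u\equiv0$.

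Now let $S$ be a hypercube of side $s$. An offset $k\in K_w$ carries at most $\|k\|_1s^{d-1}\leq dws^{d-1}$ points of $S$ out of $S$, so $\beta(S)\leq dw/s$. Under~\eqref{eq:geometry} and~\eqref{eq:constants}, we have $2w+1>2\tau\Lambda/\Delta$ and $s>2wd\tau/\Delta$. Each of $\tau\Lambda/(2w+1)$ and $\tau\beta(S)$ is therefore less than $\Delta/2$.
\end{proof}

\section{Regular LDPC codes}\label{sec:regular}
For regular codes, only the gap in Step 1 remains to be found. A position carries $M$ variables of degree $d_v$ and $Md_v/d_c$ checks of degree $d_c$. The density-evolution maps~\cite{RU2001,MD2013} and their primitives are
\begin{align*}
 Q(x)&=1-(1-x)^{d_c-1},& G(x)&=x-\frac{1-(1-x)^{d_c}}{d_c},\\
 f(y)&=\eps y^{d_v-1},& F(y)&=\frac{\eps}{d_v}y^{d_v}.
\end{align*}
They fit Definition~\ref{def:system} with $m=1$, $b_{\max}=D=\tau=1$, and $\Lambda=d_v-1$. The initial profile is $\eps$ outside $S$ and zero on $S$.

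\begin{definition}[Potential threshold]\label{def:pot}
Writing $U(x;\eps)$ for the potential of this system, let $\pot$ be the supremum of those $\eps\in[0,1]$ for which $U(\,\cdot\,;\eps)\geq0$ on $[0,1]$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be a nonzero fixed point and put $y=Q(x)\in(0,1]$. Then
\[
 y\leq(d_c-1)x\leq(d_c-1)y^{d_v-1},
\]
so $y^{d_v-2}\geq1/(d_c-1)$. Since $d_v\leq3(d_v-2)$, it follows that $y^{d_v}\geq(d_c-1)^{-3}$. Continuity in $\eps$ gives $U(x;\pot)\geq0$, and therefore
\[
 U(x;\eps)=U(x;\pot)+\frac{\pot-\eps}{d_v}\,y^{d_v}\geq\frac{\pot-\eps}{d_v(d_c-1)^3}.
\]
Thus the number $\Delta$ in~\eqref{eq:regconstants} is a gap, and Theorem~\ref{thm:criterion} (decoding criterion) gives $u^{(t)}\to0$ uniformly. The check messages $Q(Au^{(t)})$ and the posterior erasure probabilities $\eps\,(AQ(Au^{(t)}))^{d_v}$ outside $S$ then tend to zero uniformly as well.
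\end{proof}

\section{MacKay--Neal codes of arbitrary fixed degrees}\label{sec:mn}
We establish a gap for every $0\leq\eps<1-r/\ell$ and then carry out Step 4. Throughout, $\ell>r\geq2$ and $g\geq2$ are integers.

\subsection{Ensemble and update}\label{sec:mnmodel}
A position carries $rM/\ell$ punctured variables of degree $\ell$, $M$ transmitted variables of degree $g$, and $M$ checks. Each check has $r$ sockets of the punctured type and $g$ of the transmitted type. Let $a$ and $b$ be the erasure probabilities of messages sent by punctured and transmitted variables, and write $\bar a=1-a$, $\bar b=1-b$. Density evolution~\cite{MN2011} is given by
\begin{equation}\label{eq:mnmaps}
 Q(a,b)=\bigl(1-\bar a^{r-1}\bar b^{g},\ 1-\bar a^{r}\bar b^{g-1}\bigr),\qquad
 f(y_1,y_2)=\bigl(y_1^{\ell-1},\ \eps y_2^{g-1}\bigr),
\end{equation}
starting from $(1,\eps)$ outside $S$ and zero on $S$. After $t$ iterations, the posterior erasure probabilities of the two types at a position $i\notin S$ are
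\begin{equation}\label{eq:mnposterior}
 y_1^\ell\quad\text{and}\quad\eps y_2^g,\qquad\text{where }(y_1,y_2)=AQ(Au^{(t-1)})(i).
\end{equation}

\subsection{Potential and trivial fixed points}\label{sec:mnpotential}
Definition~\ref{def:system} applies with $b_{\max}=\one$, $D=\operatorname{diag}(r,g)$, $\tau=r+g$, $\Lambda=\max\{\ell,g\}-1$, and
\[
 G(a,b)=ra+gb+\bar a^r\bar b^g-1,\qquad F(y_1,y_2)=\frac r\ell y_1^\ell+\eps y_2^g.
\]
Let $(a,b)$ be a fixed point. If $a=0$, the first component of $Q(a,b)$ vanishes, which forces $b=0$. If $a=1$, then $Q(a,b)=\one$ and $b=\eps$, and
\begin{equation}\label{eq:trivial}
 U(1,\eps)=1-\frac r\ell-\eps>0.
\end{equation}
All other fixed points have $0<a<1$.

\subsection{A direct positivity proof for all degrees}\label{sec:mnpositivity}
\begin{lemma}[MN fixed-point positivity]\label{lem:mnpositive}
Every fixed point $(a,b)$ with $0<a<1$ has $U(a,b)>0$.
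\end{lemma}
\begin{proof}
Put $(y_1,y_2)=Q(a,b)$, $p=\ell-1\geq2$, and $\rho=\sqrt{1-y_1}$. Since $a=y_1^p$, we have $0<\rho<1$. The identity $\rho^2=\bar a^{r-1}\bar b^g$ with $g\geq2$, and Bernoulli's inequality $1-y_1^p<p(1-y_1)$, give
\begin{equation}\label{eq:twofacts}
 \rho\leq\bar a^{(r-1)/2}\,\bar b,\qquad \bar a<p\rho^2.
\end{equation}
At a fixed point, $F(y_1,y_2)=(r/\ell)ay_1+by_2$. Hence
\begin{align*}
 U(a,b)&=\bar b-\bar a^r\bar b^g-(g-1)b(1-y_2)-ra\Bigl(1-y_1+\frac{y_1}{\ell}\Bigr)\\
 &=\bar b-\bar a^r\bar b\,\bigl[\bar b^{g-1}+(g-1)b\bar b^{g-2}\bigr]-ra\,\frac{1+p\rho^2}{1+p}.
\end{align*}
The bracket consists of two terms of the binomial expansion of $(\bar b+b)^{g-1}$, so it is at most $1$. As $1-\bar a^r=a\sum_{j=0}^{r-1}\bar a^j$, it suffices to prove
\begin{equation}\label{eq:target}
 B:=\frac{\bar b}{r}\sum_{j=0}^{r-1}\bar a^j>\frac{1+p\rho^2}{1+p}.
\end{equation}

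If $p\rho>1$, the arithmetic--geometric mean inequality and~\eqref{eq:twofacts} give $B\geq\bar b\,\bar a^{(r-1)/2}\geq\rho$. Then~\eqref{eq:target} follows from
\[
 (1+p)\rho-(1+p\rho^2)=(1-\rho)(p\rho-1)>0.
\]

If $p\rho\leq1$, then~\eqref{eq:twofacts} gives $\bar a<p\rho^2\leq\rho\leq\bar a^{(r-1)/2}$, which forces $r=2$. The function $\xi\mapsto(1+\xi)/\sqrt\xi$ is strictly decreasing on $(0,1]$, and $\bar a<p\rho^2<1$. Therefore
\[
 B=\frac{\bar b(1+\bar a)}2\geq\frac\rho2\cdot\frac{1+\bar a}{\sqrt{\bar a}}
 >\frac{1+p\rho^2}{2\sqrt p}\geq\frac{1+p\rho^2}{1+p}.\qedhere
\]
\end{proof}

\subsection{Completion of the density-evolution statement}\label{sec:mncompletion}
By~\eqref{eq:trivial} and Lemma~\ref{lem:mnpositive} (MN fixed-point positivity), $U>0$ at every nonzero fixed point. The first row of the Jacobian $T'(0)$ vanishes because $\ell\geq3$. The second row is $(\eps r,\eps)$ if $g=2$ and vanishes if $g\geq3$. Since $\eps<1$, the matrix $I-T'(0)$ is invertible. The expansion $x-T(x)=(I-T'(0))x+o(\|x\|)$ then shows that $0$ is an isolated fixed point.

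Remark~\ref{rem:gap} now provides a gap $\Delta$ that depends only on $\ell,r,g,\eps$. Theorem~\ref{thm:criterion} (decoding criterion) gives uniform convergence of the messages to zero with the constants~\eqref{eq:mnconstants}, and the posteriors~\eqref{eq:mnposterior} follow by continuity. This proves the first assertion of Theorem~\ref{thm:mnmain}.

\subsection{Transmitted rate and capacity}\label{sec:mnrate}
It remains to pass to finite graphs and to find their rate after puncturing.

\begin{lemma}[Tree approximation]\label{lem:tree}
Fix $L,w,S,\eps$ and $t\geq1$. For a variable at a position $i\notin S$, the probability over the graph and the channel that $t$ SPA iterations leave it unrecovered tends, as $M\to\infty$, to the value~\eqref{eq:mnposterior} for its type.
\end{lemma}
\begin{proof}
As in~\cite{RU2001}, expose the depth-$2t$ neighborhood of the variable one edge at a time, treating shortened variables as perfectly observed nodes. The number of edges exposed is bounded independently of $M$, while each offset group has size proportional to $M$. Given the earlier edges, the offset of the next edge is therefore within $O(1/M)$ of uniform. Its other end is uniform among the unused sockets of the right type at the target position, so it meets a visited node with probability $O(1/M)$.

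Up to $O(1/M)$ in total variation, the neighborhood is thus a tree with independent uniform offsets. On that tree, the messages entering a node are independent. Averaging over an offset applies $A$, a check applies $Q$, an unshortened variable applies $f$, and a shortened variable sends no erasures. This is the recursion $\F_S$, with posteriors~\eqref{eq:mnposterior}.
\end{proof}

Fix a graph. Its codewords are the assignments to the unshortened variables of both types that satisfy all checks. The transmitted code is their projection onto the $n_T=M(L^d-|S|)$ transmitted coordinates; let $k_T$ be its dimension. Let $X$ be the number of variables, of either type, that are unrecovered after $t$ iterations. This number depends on the erasure pattern but not on the codeword sent.

\begin{lemma}[Recovery determines the rate]\label{lem:rate}
If a graph satisfies $\E X\leq\delta n_T$ on the BEC$(\eps)$, then
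\[
 \frac r\ell-\frac{|S|}{L^d-|S|}-\delta\leq\frac{k_T}{n_T}\leq1-\eps+\delta.
\]
\end{lemma}
\begin{proof}
Let $\kappa\geq k_T$ be the dimension of the space of codewords. There are $(1+r/\ell)n_T$ variables and $ML^d$ checks, so $\kappa\geq(r/\ell)n_T-M|S|$.

For a given erasure pattern, project the codewords onto the set $J$ of received coordinates. A codeword in the kernel produces the same channel output as the zero word. SPA never recovers a wrong value on the BEC, so this codeword is zero at every recovered variable. The kernel thus has dimension at most $X$, while the image has dimension at most $\min\{k_T,|J|\}$. Hence $\kappa\leq X+\min\{k_T,|J|\}$. Taking expectations, with $\E|J|=(1-\eps)n_T$, gives
\[
 \kappa-\delta n_T\leq k_T\leq\kappa\leq(1-\eps+\delta)n_T.
\]
Inserting the lower bound on $\kappa$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:mnmain}]
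Take $\eps_\nu\in[0,1-r/\ell)$ increasing to $1-r/\ell$. For each $\nu\geq1$, choose $w$ and $s$ as in the first assertion at $\eps_\nu$, and then $L>s+2w$ with $s^d/(L^d-s^d)\leq1/\nu$. Next choose $t$ so that both posteriors~\eqref{eq:mnposterior} are less than $1/(2\nu)$ at every unshortened position.

There are fewer than $2n_T$ unshortened variables. By Lemma~\ref{lem:tree} (tree approximation), the ensemble average of $\E X$ is therefore at most $n_T/\nu$ for some $M\geq\nu$. Select a graph with $\E X\leq n_T/\nu$. Lemma~\ref{lem:rate} (recovery determines the rate) gives
\[
 \frac r\ell-\frac2\nu\leq\frac{k_T}{n_T}\leq1-\eps_\nu+\frac1\nu,
\]
so the transmitted rates tend to $r/\ell$. The average transmitted-bit erasure probability of the same graph is at most $1/\nu$ at $\eps_\nu$. Receiving more bits can only enlarge the recovered set, so this bound holds at every $\eps\leq\eps_\nu$. Each fixed $\eps<1-r/\ell$ is in that range for all large $\nu$.
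\end{proof}

\section{Discussion}\label{sec:discussion}
The dimension enters the criterion~\eqref{eq:criterion} only through $\beta(S)$. A width of order $1/\Delta$ therefore suffices in every dimension, together with a hypercube of side of order $dw/\Delta$. For regular codes, $\Delta$ is an explicit multiple of $\pot-\eps$. For MN codes it is a minimum over the uncoupled fixed points, for which we give no closed form.

These sizes are sufficient conditions, and they are much larger than the values $w=2$, $s=17$ that succeed in the two-dimensional $(3,6)$ experiment of~\cite{Kasai2026}. Also, an argument about the limiting profile does not measure the speed of decoding. The iteration bound linear in $L$ in \cite[Section~4.5]{Kasai2026}, which is not part of the two main theorems, is not reproved here.

\end{document}
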